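\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gau}{\mathsf{n}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{The relaxation front for L\'evy processes with partial resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60J35, 60F10, 82C31}
\keywords{dynamical phase transition, exponential functional, L\'evy process, partial resetting, transition density}

\begin{document}

\begin{abstract}
We study a $d$-dimensional L\'evy process whose position is multiplied, at Poisson epochs, by independent random factors from $[0,1)$. Under mild regularity conditions, which involve no scaling, symmetry or exponential moments, we find the linearly expanding region in which the transition density is equivalent to the stationary density. This region does not depend on the law of the factors.

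In every direction satisfying Cram\'er's condition we obtain the exact asymptotic behavior of the transition density behind the front, across it, and ahead of it, with no assumption on the law of the factors near $1$. The front has a Gaussian profile, whose width does not depend on that law either. Its position does: it is delayed by a sublinear term, which is negligible with respect to the width if and only if the factor exceeds $1-\epsilon$ with probability $o(\sqrt\epsilon)$. For tempered L\'evy measures we identify the critical resetting rate above which the front disappears.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(t;x,y)$ be the transition density of the solution $\mathbf X$ to
\[
\mathrm dX_t=(C_{N_t}-1)X_{t-}\dd N_t+\mathrm dY_t .
\]
Here $\mathbf Y$ is a L\'evy process in $\RR^d$, $\mathbf N$ is a Poisson process of intensity $1$, and $C,C_1,C_2,\ldots$ are identically distributed with values in $[0,1)$. All these objects are independent. The case $C\equiv c\in(0,1)$ is the usual partial resetting, and $C\equiv0$ is total resetting. As $t$ grows, $p(t;x,y)$ converges to a stationary density $\rho(y)$. We ask when a distant point $y$ becomes stationary, that is, when and how $p(t;x,y)/\rho(y)$ passes from $0$ to $1$.

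Such processes model congestion control \cite{GRZ}, random search \cite{EMS}, and systems with collapses of random amplitude \cite{DCSM,PV}. Majumdar, Sabhapandit and Schehr \cite{MSS} observed that under total resetting stationarity spreads from the origin behind a moving front, a phenomenon known as the dynamical phase transition. For partial resetting, Grzywny, Palmowski, Szczypkowski and Trojan \cite{GPST} treated strictly stable $\mathbf Y$ and $C\equiv c$. They found no front for isotropic stable processes of index less than $2$. For Brownian motion they proved that $p(t;0,y)\sim\rho(y)$ when $|y|/2t$ stays in a compact subset of $(c^2,1)$, and they found a different behavior when it stays above $1+\delta$. Their method rests on self-similarity, and the extension to non-stable processes is listed as a problem in \cite[Section VIII]{DiB}. Budnik, Grzywny and Sztonyk \cite{BGS} went beyond stable processes for total resetting, where $p$ is given by an explicit integral. There too the only ballistic front obtained is the Brownian one.

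We answer the question for general $\mathbf Y$ and $C$. Let $\Psi$ be the characteristic exponent of $\mathbf Y$ and $\nu$ its L\'evy measure. Throughout we assume:
\begin{itemize}
\item[(H1)] $\liminf_{|\zeta|\to\infty}\Re\Psi(\zeta)/\log|\zeta|>0$;
\item[(H2)] $\EE|Y_1|^\alpha<\infty$ for some $\alpha\in(0,1]$;
\item[(H3)] either $\EE C^{-d-2}<\infty$, or $\mathbf Y$ is a subordinate Brownian motion.
\end{itemize}
Condition (H1) provides smooth densities at large times. Condition (H3) holds for every $\mathbf Y$ if $C\equiv c\in(0,1)$, and for every $C$ if $\mathbf Y$ is Brownian or relativistic stable. Some such condition is needed, since under total resetting $p$ may be infinite along whole rays \cite{BGS}.

Let $\calV$ be the interior of the convex cone generated by the support of $Y_1$. Thus $\calV=\RR^d$ unless $\mathbf Y$ stays in a half-space. We set
\[
\Lambda(\theta)=\log\EE e^{\theta\cdot Y_1}\in(-\infty,\infty],\qquad
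h_q(y)=\sup\{\theta\cdot y:\Lambda(\theta)\le q\},\quad q>0 .
\]
For $y\in\calV$ the function $q\mapsto h_q(y)$ is finite, nondecreasing and concave. We denote its right and left derivatives at $q=1$ by $T_-(y)\le T_+(y)$.

\begin{main}\label{A}
Let $u\in\calV$ be a unit vector and $R,\epsilon>0$. There are $\gamma,t_0,r_0>0$ and a neighborhood $U$ of $u$ such that for $|x|\le R$, $t\ge t_0$, $|y|\ge r_0$ and $y/|y|\in U$,
\begin{align*}
\Big|\frac{p(t;x,y)}{\rho(y)}-1\Big|&\le e^{-\gamma t}&&\text{if } t\ge (T_+(u)+\epsilon)|y|,\\
\frac{p(t;x,y)}{\rho(y)}&\le e^{-\gamma|y|}&&\text{if } t\le (T_-(u)-\epsilon)|y|.
\end{align*}
\end{main}

The law of $C$ does not enter $T_\pm$. For a Poisson process of another intensity, the derivatives are taken at that intensity. Hence in each direction $T_-=T_+$ for all but countably many resetting rates. At an exceptional rate we do not decide what happens between $T_-$ and $T_+$.

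To describe the front itself, let $\calD$ be the interior of $\{\Lambda<\infty\}$. For $\kappa\in\calD$ we write
\[
v=\nabla\Lambda(\kappa),\qquad \Gamma=\nabla^2\Lambda(\kappa),\qquad a(\kappa)=\kappa\cdot\nabla\Lambda(\kappa).
\]
We call $u$ a \emph{Cram\'er direction} if $u=v/|v|$ for some $\kappa\in\calD$ with $\Lambda(\kappa)=1$. Then $T_\pm(u)=1/|v|$. If $\Lambda$ is finite everywhere, all directions in $\calV$ are of this kind. The factor enters through
\[
\phi(b)=1-\EE C^b,\qquad \phi^{-1}(\lambda)=\inf\{b>0:\phi(b)\ge\lambda\}\in[0,\infty].
\]
For $\omega\ge0$ we put $W(\theta,\omega)=\int_0^1\phi^{-1}\big(\Lambda(r\theta)-\omega\big)\,r^{-1}\dd r$, and we define
\begin{equation}\label{S}
S(y)=\sup_{\theta}\{\theta\cdot y-W(\theta,0)\},\qquad
S(t,y)=\sup_{\theta,\ \omega\ge0}\{\theta\cdot y-\omega t-W(\theta,\omega)\}.
\end{equation}
For large $y$ near a Cram\'er direction the first supremum is attained at some $\theta_y$. Let $\vartheta_y(b)$ be the point of the ray through $\theta_y$ at which $\Lambda=\phi(b)$, and set
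\[
T(y)=\int_1^{\theta_y\cdot y}\frac{\mathrm db}{a(\vartheta_y(b))}.
\]

\begin{main}\label{B}
Let $u$ be a Cram\'er direction and $R>0$. There are $A_1(u)\in(0,\infty)$ and $t_0>0$ such that, as $|y|\to\infty$ and $y/|y|\to u$,
\begin{equation}\label{B1}
\rho(y)\sim A_1(u)\,|y|^{-\frac{d-1}2}e^{-S(y)}
\end{equation}
and
\begin{equation}\label{B2}
\sup_{t\ge t_0}\sup_{|x|\le R}\bigg|\frac{p(t;x,y)}{\rho(y)}-\Phi\bigg(\frac{t-T(y)}{\sigma\sqrt{|y|}}\bigg)\bigg|\to0 .
\end{equation}
Here $\Phi$ is the standard normal distribution function and $\sigma^{-2}=|v|\,(v\cdot\Gamma^{-1}v)$. Moreover, $T(y)=T_+(y)+O(1)$ if $\EE(1-C)^{-1}<\infty$, and otherwise
\begin{equation}\label{B3}
T(y)-T_+(y)\approx\EE\min\{|y|,(1-C)^{-1}\}.
\end{equation}
If $C\equiv c$, then \eqref{B1} takes the form
\begin{equation}\label{B4}
\rho(y)\sim\Big(\frac{|v|}{2\pi|y|}\Big)^{\frac{d-1}2}\frac{e^{-h_1(y)}}{\sqrt{(v\cdot\Gamma^{-1}v)\det\Gamma}}\ \prod_{k=1}^\infty\frac1{1-\Lambda(c^k\kappa)} .
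\end{equation}
\end{main}

Thus the speed, the width and the profile of the front are the same for all laws of $C$. Its position is not. By \eqref{B3}, one may replace $T$ by $T_+$ in \eqref{B2} if and only if $\PP(C>1-\epsilon)=o(\sqrt\epsilon)$.

Formula \eqref{B1} is also a statement about exponential functionals, since $\rho$ is the density of $\int_0^\infty C_1\cdots C_{N_{s-}}\dd Y_s$. For the integrator $Y_s=s$, exact asymptotics are due to Haas \cite{Haas} and to Minchev and Savov \cite{MS}, who also allow discounting by subordinators of infinite activity. On the line, sufficient conditions for gamma-like tails are given in \cite{BDIM}.

\begin{main}\label{C}
Let $\kappa\in\calD$, $\Lambda(\kappa)>1$ and $x\in\RR^d$. There is $A_2(x,\kappa)\in(0,\infty)$ such that, as $t\to\infty$ and $y/t\to\nabla\Lambda(\kappa)$,
\[
p(t;x,y)\sim A_2(x,\kappa)\,t^{-\frac d2}e^{-S(t,y)}.
\]
If $C\equiv c$ and $p_0$ denotes the transition density of $\mathbf Y$, then
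\begin{equation}\label{C2}
\frac{p(t;x,y)}{e^{-t}p_0(t;0,y)}\to\sum_{n=0}^\infty e^{c^n\kappa\cdot x}\prod_{k=1}^n\frac1{\Lambda(\kappa)-\Lambda(c^k\kappa)} .
\end{equation}
\end{main}

For $\Lambda(\theta)=|\theta|^2$ and $x=0$, the product in \eqref{B4} and the series in \eqref{C2} are the $q$-Pochhammer expressions found in \cite{GPST}. The last theorem shows how the front disappears.

\begin{main}\label{D}
Suppose that $\EE C^{-d-2}<\infty$, and that on $\{|z|>1\}$ the measure $\nu$ has a density comparable to $\nu_0(z)=e^{-\ell|z|}(1+|z|)^{-\beta}$, where $\ell,\beta\ge0$. Let $q=\sup_{|\theta|\le\ell}\Lambda(\theta)$. If $q>1$, there is a Cram\'er direction. If $q<1$, then $\rho\approx\nu_0$ at infinity, and for each $R>0$ there are $\gamma,t_0,r_0>0$ such that
\[
\sup_{|x|\le R}\ \sup_{|y|\ge r_0}\Big|\frac{p(t;x,y)}{\rho(y)}-1\Big|\le e^{-\gamma t},\qquad t\ge t_0 .
\]
\end{main}

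A threshold of this type is known for resolvent kernels \cite{KSS}, for lattice correlations \cite{AIOV}, and for relativistic stable processes with total resetting \cite{BGS}.

Let us describe the proof of Theorem \ref{B}. For total resetting one conditions on the last reset \cite{MSS}. Exponential tilting and a local limit theorem then apply, as in the work of Ney and Spitzer \cite{NS}. For general $C$ there is no regeneration, and a path reaching $y$ may undergo an unbounded number of weak resets on its way. We therefore cut the path where the product of the most recent factors drops below a fixed level. On the final piece we tilt the resets along a trajectory of the Hamiltonian $\Lambda(\theta)-\phi(\theta\cdot z)$, in the spirit of \cite{FW}, and we tilt $\mathbf Y$ conditionally on the resets. The first-order terms cancel. What remains is a quadratic functional of a Poisson process. The key point is that its exponential moments are bounded uniformly in time for every law of $C$, see Lemma \ref{key}.

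The paper is organized as follows. Section \ref{s2} introduces the time-reversed representation of $\mathbf X$. In Section \ref{s3} we estimate the densities and prove Theorem \ref{A}. Section \ref{s4} contains the proofs of Theorems \ref{B}, \ref{C} and \ref{D}. Appendix \ref{appA} collects facts on tilted L\'evy processes, and Appendix \ref{appB} gives examples.

\subsection*{Notation}
We write $f\lesssim g$ if $f$ is bounded by a constant multiple of $g$, $f\approx g$ if $f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. The centered Gaussian density with covariance $\Sigma$ is $\gau_\Sigma$. To \emph{tilt} a law by $\theta$ means to multiply it by $e^{\theta\cdot z}$ and normalize. We use $0^0=1$, so $\phi(0)=0$, and we put $\eta=-\log C\in(0,\infty]$.

\section{The processes $M$ and $Z$}\label{s2}

Let
\[
M_t=C_1\cdots C_{N_t},\qquad Z_t=\int_0^tM_{s-}\dd Y_s,\qquad I_t=\int_0^tM_s\dd s .
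\]
Solving the equation for $\mathbf X$ and reversing time on $[0,t]$, we see that $X_t$ started from $x$ has the law of $M_tx+Z_t$. The limit $Z_\infty$ is a series whose $k$th term is $C_1\cdots C_k$ times an independent copy of $\mathbf Y$ at an exponential time. By (H2) it converges and $\EE|Z_\infty|^\alpha<\infty$. Since $M_\infty=0$, the law of $Z_\infty$ is the stationary law of $\mathbf X$. Primes denote independent copies, as in
\begin{equation}\label{shift}
M_{s+t}=M_sM'_t,\qquad Z_{s+t}=Z_s+M_sZ'_t,\qquad I_{s+t}=I_s+M_sI'_t .
\end{equation}
By convexity, $\Lambda(m\theta)\le m\Lambda(\theta)$ for $m\in[0,1]$, and $m\calD\subset\calD$ for $m\in(0,1]$. Hence, if $q\ge0$ and $\Lambda(\theta)\le q$,
\begin{equation}\label{lap}
\EE[e^{\theta\cdot Z_t}\mid M]=\exp\int_0^t\Lambda(M_s\theta)\dd s\le e^{qI_t}.
\end{equation}
By Fatou's lemma the bound persists for $t=\infty$.

\subsection{Moments of $I_t$}
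The following is a variant of the classical moment formula, see \cite{BY}.

\begin{lemma}\label{mom}
Let $q,\beta\ge0$, $\lambda>q-1$ and $\lambda\ge-\phi(\beta)$. Then $\EE[M_t^\beta e^{qI_t}]\lesssim e^{\lambda t}$ for $t\ge0$. In particular, $\EE e^{qI_\infty}<\infty$ for $q<1$.
\end{lemma}
\begin{proof}
Since $\EE M_t^b=e^{-t\phi(b)}$, we have
\[
e^{-\lambda t}\,\frac{\EE[M_t^\beta I_t^n]}{n!}
=\int\exp\Big\{-\sum_{k=0}^n(\lambda+\phi(\beta+k))s_k\Big\}\dd s_1\cdots\mathrm ds_n
\le\prod_{k=1}^n\frac1{\lambda+\phi(\beta+k)},
\]
where the integral is over $s_k\ge0$ with $s_0+\dots+s_n=t$. Multiply by $q^n$ and sum. The series converges because $\phi(\infty)=1$.
\end{proof}

\subsection{Conditional densities}
Let $g_t$ be the density of $Z_t$ given $M$.

\begin{lemma}\label{dens}
For each $R>0$ there are $t_0\ge1$ and an integrable random variable $D$, determined by $(M_s:s\le t_0)$, with the following property. For $t\in[t_0,\infty]$, $|\theta|\le R$, $q\ge0$ and $\Lambda(\theta)\le q$, the function $F(y)=e^{\theta\cdot y}g_t(y)$ satisfies
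\[
F(y)+|\nabla F(y)|\le De^{qI_t},\qquad |y|\ge1 .
\]
\end{lemma}
\begin{proof}
Suppose that $\EE C^{-d-2}<\infty$. By \eqref{four}, the conditional law of $Z_{t_0}$ tilted by $\theta$ has Fourier transform bounded by $(1+M_{t_0}^2|\zeta|^2)^{-c_1t_0}$. If $2c_1t_0>d+2$, its density and the derivatives up to order two are bounded by a multiple $D$ of $M_{t_0}^{-d-2}$, which is integrable. Now convolve with the contribution of $Z_t-Z_{t_0}$ and use \eqref{lap}.

If $\mathbf Y$ is a subordinate Brownian motion, then $Z_t$ is conditionally a mixture of centered Gaussian vectors with a random scalar covariance $\Sigma$. By (H1), $\Sigma>0$. Thus
\[
F(y)=\EE\big[e^{\Sigma|\theta|^2/2}\,\gau_\Sigma(y-\Sigma\theta)\mid M\big].
\]
The kernel $\gau_\Sigma(y-\Sigma\theta)$ and its gradient are bounded uniformly in $\Sigma>0$, $|\theta|\le R$ and $|y|\ge1$. Again \eqref{lap} completes the proof.
\end{proof}

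For $t\ge t_0$ and $|y|>|x|+1$ we work with the continuous versions
\[
p(t;x,y)=\EE g_t(y-M_tx),\qquad \rho(y)=p(\infty;x,y)=\EE g_\infty(y).
\]
By \eqref{shift} with $s=t_0$, under the assumptions of Lemma \ref{mom} we also have
\begin{equation}\label{Dmom}
\EE[DM_t^\beta e^{qI_t}]\lesssim e^{\lambda t},\qquad t\ge t_0 .
\end{equation}

\section{L\'evy processes with resetting}\label{s3}

\subsection{Estimates of the densities}

\begin{proposition}\label{upper}
There is $q_0\in[0,1)$ such that the following holds. Fix $R>0$, $q>q_0$ and $\lambda>q-1$. Then for $|x|,|\theta|\le R$, $\Lambda(\theta)\le q$, $t\ge t_0$ and $|y|\ge R+2$,
\begin{align}
p(t;x,y)&\lesssim e^{\lambda t-\theta\cdot y}&&\text{if }q\ge1,\label{up1}\\
|p(t;x,y)-\rho(y)|&\lesssim e^{\lambda t-\theta\cdot y}&&\text{if }q<1.\label{up2}
\end{align}
\end{proposition}
\begin{proof}
Lemma \ref{dens} and \eqref{Dmom} give \eqref{up1}. Let $q<1$, $\mathcal M_t=\sigma(M_s:s\le t)$, $m=M_t$, and
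\[
F_1(z)=e^{\theta\cdot z}g_t(z-mx),\qquad F_2(z)=e^{\theta\cdot z}\EE[g_\infty(z)\mid\mathcal M_t].
\]
By Lemmas \ref{mom} and \ref{dens}, both functions have Lipschitz constant $\lesssim De^{qI_t}$ on the unit ball around $y$. For $r\in(0,1]$ take a probability density $\chi$, supported within distance $r$ of $y$, with $\chi+|\nabla\chi|\lesssim r^{-d-1}$. By \eqref{shift},
\[
\int\chi F_i=\EE\big[e^{\theta\cdot Z_t}e^{m\theta\cdot V_i}\chi(Z_t+mV_i)\mid\mathcal M_t\big],\qquad V_1=x,\quad V_2=Z'_\infty .
\]
For all $z$,
\[
|e^{m\theta\cdot V_i}\chi(z+mV_i)-\chi(z)|\lesssim r^{-d-1}(1\wedge m|V_i|)(1+e^{m\theta\cdot V_i}).
\]
For fixed $m$ the right-hand side has mean $\lesssim r^{-d-1}m^{\alpha/2}$. Indeed, by \eqref{lap} and Lemma \ref{mom}, $\EE e^{m'\theta\cdot Z_\infty}$ is bounded for $m'\in[0,1]$. This suffices for $m>1/2$. For $m\le1/2$ we use the Cauchy--Schwarz inequality and $\EE|Z_\infty|^\alpha<\infty$. Consequently,
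\[
|F_1(y)-F_2(y)|\lesssim De^{qI_t}\big(r+r^{-d-1}M_t^{\alpha/2}\big).
\]
Let $\beta=\alpha/(2d+4)$ and take $r=M_t^\beta$, or let $r\to0$ if $M_t=0$. Now \eqref{Dmom} gives \eqref{up2} with $q_0=1-\phi(\beta)$.
\end{proof}

\begin{proposition}\label{lower}
Let $U\subset\calV$ be a compact set of unit vectors. For $y/|y|\in U$ and bounded $q>0$, the suprema defining $h_q(y)$ are attained in a fixed ball. Moreover, $\rho(y)\ge e^{-h_1(y)-o(|y|)}$ as $|y|\to\infty$, uniformly for $y/|y|\in U$.
\end{proposition}
\begin{proof}
Let $\Omega_n$ be the event that $\mathbf Y$ has no jump of norm larger than $n$ in $[0,1]$. The functions $\Lambda_n(\theta)=\log\EE[e^{\theta\cdot Y_1};\Omega_n]$ are finite, smooth and convex, and they increase to $\Lambda$.

Consider the compact set of unit vectors $e$ such that $e\cdot u\ge0$ for some $u\in U$. Each of them satisfies $\PP(e\cdot Y_1>0)>0$, because $U\subset\calV$. Hence this set is covered by the increasing open sets $\{e:\PP(e\cdot Y_1>1/n,\Omega_n)>1/n\}$, and so by one of them, say with index $n_0$. Therefore
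\[
\Lambda(\theta)\ge\Lambda_n(\theta)\ge|\theta|/n_0-\log n_0\qquad\text{if } n\ge n_0,\ \theta\cdot y\ge0 .
\]
As $\Lambda$ is lower semicontinuous, the first assertion follows.

Fix $n\ge n_0$, and let $\theta$ maximize $\theta\cdot y$ over $\{\Lambda_n\le1\}$. Then $|\theta|\le R$ with $R$ independent of $n$ and $y$. Also $\Lambda_n(\theta)=1$ and $y=s\nabla\Lambda_n(\theta)$ for some $s>0$. Since $\theta\cdot\nabla\Lambda_n(\theta)\ge1$, we have $s\approx|y|$. Apply Lemma \ref{llt} to $\mathbf Y$ with the jumps larger than $n$ removed. For $z$ in a fixed ball, $r\in[s,s+1]$ and large $|y|$, it gives
\[
p_0(r;0,y-z)\gtrsim s^{-d/2}e^{r-\theta\cdot y}.
\]
Conditioning on the first epoch of $\mathbf N$, we obtain
\[
\rho(y)\ge\int_s^{s+1}e^{-r}\,\EE p_0(r;0,y-CZ'_\infty)\dd r\gtrsim|y|^{-d/2}e^{-\theta\cdot y}.
\]
The compact sets $\{\Lambda_n\le1,|\theta|\le R\}$ decrease to $\{\Lambda\le1,|\theta|\le R\}$. Hence $\theta\cdot y\le h_1(y)+\epsilon_n|y|$ with $\epsilon_n\to0$, and the proposition follows.
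\end{proof}

\subsection{The stationary region}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $q\in(q_0,1)$ with $h_1(u)-h_q(u)<(1-q)(T_+(u)+\epsilon/2)$. The functions $h_1$ and $h_q$ are convex and finite on $\calV$, hence continuous. So $h_1-h_q$ obeys the same bound on a compact neighborhood $U$ of $u$. If $t\ge(T_+(u)+\epsilon)|y|$, then \eqref{up2} and Proposition \ref{lower} give
\[
\log\Big|\frac{p(t;x,y)}{\rho(y)}-1\Big|\le\lambda t+h_1(y)-h_q(y)+o(|y|)
\le\Big(\lambda+(1-q)\frac{T_+(u)+\epsilon/2}{T_+(u)+\epsilon}+o(1)\Big)t .
\]
The bracket is negative when $\lambda$ is close to $q-1$ and $|y|$ is large.

For the second claim we may assume $T_-(u)>\epsilon$. Choose $q>1$ with $h_q-h_1>(q-1)(T_-(u)-\epsilon/2)$ near $u$. If $t\le(T_-(u)-\epsilon)|y|$, then by \eqref{up1},
\[
\log\frac{p(t;x,y)}{\rho(y)}\le\big(\lambda(T_-(u)-\epsilon)-(q-1)(T_-(u)-\epsilon/2)+o(1)\big)|y| .
\]
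Again we take $\lambda$ close to $q-1$.
\end{proof}

\section{Asymptotic behavior of the transition density}\label{s4}

We prove Theorems \ref{B} and \ref{C} together. Fix $\kappa\in\calD$ with $\bar\omega=\Lambda(\kappa)-1\ge0$. It suffices to argue along an arbitrary sequence of points $(t,x,y)$, with the index suppressed, in one of two regimes:
\begin{itemize}
\item[(I)] $\bar\omega=0$, $|y|\to\infty$, $y/|y|\to v/|v|$, $|x|\le R$ and $t\in[t_0,\infty]$;
\item[(II)] $\bar\omega>0$, $t\to\infty$, $y/t\to v$, and $x$ is fixed.
\end{itemize}
We assume that $R\ge2|\kappa|$, and we discard finitely many terms of the sequence when needed.

\subsection{The optimal trajectory}

\begin{lemma}\label{max}
In regime {\rm(I)} the first, and in regime {\rm(II)} the second supremum in \eqref{S} is attained. Any maximizers $(\theta_*,\omega)$, where $\omega=0$ in {\rm(I)}, converge to $(\kappa,\bar\omega)$. Moreover, $S(y)=\kappa\cdot y+o(|y|)$ in {\rm(I)}, and $S(t,y)=\kappa\cdot y-\bar\omega t+o(t)$ in {\rm(II)}.
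\end{lemma}
\begin{proof}
The function $\phi^{-1}$ is nondecreasing, convex, lower semicontinuous, and zero on $(-\infty,0]$. Hence $W$ is nonnegative, convex and lower semicontinuous. It is infinite off the closed convex set $\mathcal K=\{(\theta,\omega):\omega\ge0,\ \Lambda(\theta)\le1+\omega\}$. By convexity of $\Lambda$ and $\phi^{-1}$,
\begin{equation}\label{Wb}
W(r\theta,\omega)\le\phi^{-1}(r)<\infty,\qquad(\theta,\omega)\in\mathcal K,\quad 0<r<1 .
\end{equation}
We have $\Lambda(\theta)>\Lambda(\kappa)+v\cdot(\theta-\kappa)$ for $\theta\ne\kappa$. So $(\kappa,\bar\omega)$ is the only maximizer of $\theta\cdot v-\omega$ on $\mathcal K$. For each $\gamma>0$ this functional is therefore smaller by a fixed amount at the points of $\mathcal K$ at distance $\gamma$ from $(\kappa,\bar\omega)$. The same is true for all nearby linear functionals, and then, by convexity of $\mathcal K$, at all points at distance at least $\gamma$. By \eqref{Wb}, such points are eventually worse in \eqref{S} than $(r\kappa,\bar\omega)$ with $r$ close to $1$. All the assertions follow.
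\end{proof}

Let $\kappa_*$ be the point of the ray through $\theta_*$ with $\Lambda(\kappa_*)=1+\omega$. Then $\kappa_*\to\kappa$. Take $b_0\ge1$ with $\phi(b_0)\ge1/2$, to be enlarged later. We define $b(s)$ and $\theta(s)\in(0,\kappa_*]$ for $s\ge0$ by
\begin{equation}\label{ode}
\Lambda(\theta(s))=\omega+\phi(b(s)),\qquad b'(s)=a(\theta(s)),\qquad b(0)=b_0 .
\end{equation}
Since $a(\theta)\ge\Lambda(\theta)$, we have $1/2\le b'\lesssim1$. Differentiating the first equation gives $\theta'=\phi'(b)\theta$. Hence
\[
\theta(s)=e^{-\delta(s)}\kappa_*,\qquad \delta(s)=\int_s^\infty\phi'(b(w))\dd w\le2\big(1-\phi(b(s))\big),
\]
and
\begin{equation}\label{dW}
\frac{\mathrm d}{\mathrm ds}W(\theta(s),\omega)=b(s)\phi'(b(s)).
\end{equation}
By dominated convergence,
\begin{equation}\label{bphi}
b\phi'(b)=\EE[b\eta e^{-b\eta}]\to0\qquad\text{as }b\to\infty .
\end{equation}
We define $T$ by $b(T)=\theta_*\cdot y$, so that $T\approx|y|$. In regime (I) we have $T=T(y)+O(1)$. Finally, let
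\[
z(s)=\int_0^se^{\delta(s)-\delta(w)}\nabla\Lambda(\theta(w))\dd w,\qquad G(s)=\theta(s)\cdot y-W(\theta(s),\omega).
\]

\begin{lemma}\label{traj}
We have $\theta(T)=\theta_*$, $y=z(T)+O(1)$ and $y/T\to v$. In regime {\rm(II)} also $t=T+O(1)$. Uniformly for $s\in[T/2,2T]$,
\[
y-z(s)=(T-s)(v+o(1))+O(1),\qquad G(s)=G(T)+o(1)\frac{(s-T)^2}{T}.
\]
\end{lemma}
In particular, $G(T)=S(y)$ in regime (I), and $G(T)-\omega t=S(t,y)$ in regime (II).
\begin{proof}
If $C\equiv0$, then $W=0$ on $\mathcal K$, $\delta=0$ and $\theta_*=\kappa_*$. Lagrange's rule gives $y=s\nabla\Lambda(\kappa_*)$ for some $s$, with $s=t$ in (II), and $s=T+b_0/a(\kappa_*)$.

Let $C\not\equiv0$. The derivative of $r\mapsto W(r\theta_*,\omega)$ is $\phi^{-1}(\Lambda(r\theta_*)-\omega)/r$, and it tends to infinity as $r\theta_*\to\kappa_*$. Hence maximality gives $\Lambda(\theta_*)-\omega=\phi(\theta_*\cdot y)$, that is, $\theta(T)=\theta_*$. With $r_1=e^{\delta(T)-\delta(0)}$ write
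\[
W(\theta,\omega')=W(r_1\theta,\omega')+\int_{r_1}^1\phi^{-1}\big(\Lambda(r\theta)-\omega'\big)\frac{\mathrm dr}r ,
\]
where in regime (I) only $\theta$ varies. As $r_1$ stays away from $1$, by \eqref{Wb} the first term is bounded on a neighborhood of $(\theta_*,\omega)$ of fixed size. Being convex, it is uniformly Lipschitz near this point. The second term is smooth there. The substitution $r=e^{\delta(T)-\delta(w)}$, $\mathrm dr/r=\phi'(b(w))\dd w$, shows that its derivatives in $\theta$ and $\omega'$ at $(\theta_*,\omega)$ are $z(T)$ and $-T$. Maximality now gives $y=z(T)+O(1)$, and $t=T+O(1)$ in (II).

In both cases $z(T)/T\to v$, and $z'=\nabla\Lambda(\theta)-\phi'(b)z=v+o(1)$ on $[T/2,2T]$ by \eqref{bphi}. By \eqref{dW}, $G'(s)=\phi'(b(s))\,(\theta(s)\cdot y-b(s))$. On $[T/2,2T]$ the first factor is $o(1/T)$. The second has a bounded derivative and vanishes at $T$.
\end{proof}

\subsection{Tilted resetting}
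Fix $s>0$. To each epoch $s_i\le s$ of $\mathbf N$ we attach the point $(w_i,\eta_i)=(s-s_i,-\log C_i)$. These points form a Poisson process with intensity $\mathrm dw\,\PP(\mathrm d\eta)$. Let $\tE$ be the expectation under which the intensity is $e^{-b(w)\eta}\dd w\,\PP(\mathrm d\eta)$, $0\le w\le s$. We set
\[
J(w)=\sum_{w_i\ge w}\eta_i=-\log M_{s-w},\qquad \Delta(w)=J(w)-\tE J(w),\qquad Q=\int_0^s\Delta(w)^2\dd w .
\]
Note that $\tE J(w)=\delta(w)-\delta(s)$.

\begin{lemma}\label{key}
Let $K\ge1$ and $\epsilon_0=1/(16K)$. If $b_0$ is large enough, depending only on $K$ and the law of $C$, then $\delta(0)\le\epsilon_0$ and
\[
\tE\big[e^{KQ};J(0)\le\epsilon_0\big]\le4\qquad\text{for all }s>0 .
\]
\end{lemma}
\begin{proof}
The first claim is clear. It implies that $|\Delta|\le\epsilon_0$ on $\{J(0)\le\epsilon_0\}$. We use a truncated form of the Hubbard--Stratonovich linearization. Let $k=\sqrt{2K}$, let $B$ be an independent standard Brownian motion, and let
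\[
\mathcal G=\{k|B_w|\le b(w)/2\text{ for all }w\le s\}.
\]
Fix a path with $|\Delta|\le\epsilon_0$. By the Cameron--Martin formula,
\[
\EE_B\big[e^{k\int_0^s\Delta\dd B};\mathcal G\big]=e^{KQ}\,\PP_B\Big(B+k\int_0^\cdot\Delta\in\mathcal G\Big).
\]
Since $k^2\epsilon_0=1/8$ and $b(w)\ge b_0+w/2$, the last probability is at least
\[
\PP_B\big(k|B_w|\le b_0/2+w/8\text{ for all }w\ge0\big),
\]
which exceeds $1/2$ for large $b_0$. Hence the expectation in the lemma is at most $2\,\EE_B[\ind{\mathcal G}\,\tE e^{k\int\Delta\dd B}]$.

Now $\int_0^s\Delta\dd B$ is the compensated sum of the terms $\eta_iB_{w_i}$. By the exponential formula and the inequality $e^r-1-r\le\frac12r^2e^{|r|}$, on $\mathcal G$ we have
\[
\log\tE e^{k\int\Delta\dd B}=\int_0^s\EE\big[(e^{k\eta B_w}-1-k\eta B_w)e^{-b(w)\eta};\eta<\infty\big]\dd w\le K\int_0^\infty B_w^2\,\chi(w)\dd w ,
\]
where $\chi(w)=|\phi''(b_0/2+w/4)|$. The number $\iota=\int_0^\infty w\chi(w)\dd w=16(1-\phi(b_0/2))$ is small for large $b_0$. By Jensen's inequality for the measure $w\chi(w)\dd w/\iota$,
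\[
\EE_B\exp\Big\{K\int_0^\infty B_w^2\chi(w)\dd w\Big\}\le\EE_Be^{K\iota B_1^2}=(1-2K\iota)^{-1/2}\le2 .\qedhere
\]
\end{proof}

We now fix the constants, depending on $\kappa$ but not on the sequence. Take a compact set $\Theta\subset\calD$ containing $r\kappa'$ for all $r\in[1/4,1]$ and all $\kappa'$ near $\kappa$. Let $K_0$ bound the second derivative of $r\mapsto\Lambda(e^{-r}\theta)$ at $r=0$ for $\theta\in\Theta$. We choose $\epsilon_0$ and $b_0$ from Lemma \ref{key} with $K=2K_0+1$.

The subscript $\infty$ will mark objects built from $(\kappa,\bar\omega)$ in place of $(\kappa_*,\omega)$, with $s=\infty$. The variable $J_\infty(0)$ has finite mean. We fix $\epsilon\in(0,\epsilon_0)$ which is not an atom of $J_\infty(0)$, of $J_\infty(0)+\eta$, or of any finite sum of independent copies of $\eta$. If $C\equiv c$, we also require $e^{-\epsilon}>c$. Let
\begin{gather*}
\Xi(w)=\Lambda\big(e^{-\Delta(w)}\theta(w)\big)-\Lambda(\theta(w))+a(\theta(w))\Delta(w),\\
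L=\ind{\{J(0)\le\epsilon\}}\exp\Big\{\int_0^s\Xi(w)\dd w+b_0\Delta(0)-W(\theta(0),\omega)\Big\}.
\end{gather*}
On $\{J(0)\le\epsilon\}$ we have $|\Xi|\le K_0\Delta^2$. So by Lemma \ref{key},
\begin{equation}\label{UI}
\tE L^2+\tE[Le^Q]\lesssim1 .
\end{equation}

\begin{lemma}\label{conv}
Let $s\to\infty$ along the sequence. On a suitable probability space, in probability,
\[
J(0)\to J_\infty(0),\qquad L\to L_\infty,\qquad \frac1{\sqrt s}\int_0^s|\Delta(w)|\dd w\to0,\qquad\frac1s\int_0^sJ(w)\dd w\to0 .
\]
\end{lemma}
\begin{proof}
Take one Poisson process with intensity $\mathrm dw\,\PP(\mathrm d\eta)$, $w\ge0$, and give its points independent uniform labels. Keep the points with $w\le s$ and label at most $e^{-b(w)\eta}$. Put $\Delta=0$ on $(s,\infty)$. Then
\[
\tE|\Delta(w)-\Delta_\infty(w)|^2=\int_w^\infty\EE\big[\eta^2\,|\ind{\{r\le s\}}e^{-b(r)\eta}-e^{-b_\infty(r)\eta}|\big]\dd r .
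\]
This quantity and $\tE\Delta(w)^2$ are both bounded by the integrable function $2\phi'(b_0+w/2)$. Since $b\to b_\infty$ pointwise, we get $J(0)\to J_\infty(0)$ in $L^2$, and $\Delta\to\Delta_\infty$ in $L^2$ of the product with Lebesgue measure.

By the choice of $\epsilon$, the functions $\Xi\ind{\{J(0)\le\epsilon\}}$ converge locally in measure. They are dominated by $K_0\Delta^2$, which converges in $L^1$, so they converge in $L^1$. Also $W(\theta(0),\omega)$ converges, by the continuity seen in the proof of Lemma \ref{traj}. Thus $L\to L_\infty$. The last two limits hold in mean, because $\tE|\Delta(w)|=o(w^{-1/2})$ by \eqref{bphi} and $\tE J(w)=o(1)$ as $w\to\infty$, uniformly along the sequence.
\end{proof}

\subsection{Representation of the transition density}
Let $\tau=\inf\{s:M_s<e^{-\epsilon}\}$ and $X'_r=M'_rx+Z'_r$ for $r\in[0,\infty]$. Put
\begin{align*}
k(s,r)&=\EE\big[g_s(y-M_sCX'_r);\ M_s\ge e^{-\epsilon}>M_sC\big],\\
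k^\circ(s)&=\EE\big[g_s(y-M_sx);\ M_s\ge e^{-\epsilon}\big].
\end{align*}
The compensation formula and \eqref{shift} give
\begin{equation}\label{dec}
p(t;x,y)=\int_{T/2}^{2T}\ind{\{s\le t\}}k(s,t-s)\dd s+\ind{[T/2,2T]}(t)k^\circ(t)+\mathcal R,
\end{equation}
where $\mathcal R=\EE[g_t(y-M_tx);\ \tau\wedge t\notin[T/2,2T]]$.

\begin{lemma}\label{rest}
There is $\gamma>0$ such that $\mathcal R\le e^{-S(y)-\gamma T}$ in regime {\rm(I)}, and $\mathcal R\le e^{-S(t,y)-\gamma T}$ in regime {\rm(II)}.
\end{lemma}
\begin{proof}
We use the bound $g_t(y-M_tx)\lesssim De^{qI_t-\theta\cdot y}$ with $q=\Lambda(\theta)$, together with \eqref{Dmom} and Lemmas \ref{mom} and \ref{max}.

In regime (I) let $a=a(\kappa)$, so that $\kappa\cdot y\sim aT$, and let $\gamma_1>0$ be small. On $\{\tau\wedge t<T/2\}$ we have $I_t\le I_{T/2}+e^{-\epsilon}I'_\infty$. Take $\theta=(1+\gamma_1)\kappa$. Then $qe^{-\epsilon}<1$, and $\lambda=\frac32\gamma_1a$ is admissible in \eqref{Dmom}. So this event contributes at most
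\[
\exp\{-\kappa\cdot y-\gamma_1aT+\tfrac34\gamma_1aT+o(T)\}.
\]
On $\{\tau\wedge t>2T\}$ we have $M_{2T}\ge e^{-\epsilon}$ and $I_t\le I_{2T}+I'_\infty$. Take $\theta=(1-\gamma_1)\kappa$. Then $q<1$, and we may use \eqref{Dmom} with $\beta=1$ and $\lambda=-\frac34\gamma_1a$. The contribution is at most
\[
\exp\{-\kappa\cdot y+\gamma_1aT-\tfrac32\gamma_1aT+o(T)\}.
\]

In regime (II) only $\{\tau<T/2\}$ matters, and there $I_t\le I_{T/2}+e^{-\epsilon}I'_{t-T/2}$. With $\theta=\kappa$ we get
\[
\mathcal R\lesssim\exp\{-\kappa\cdot y+\lambda_1T/2+\lambda_2(t-T/2)\}
\]
for any $\lambda_1>\bar\omega$ and $\lambda_2>(e^{-\epsilon}\Lambda(\kappa)-1)^+$. These can be chosen with $\lambda_1+\lambda_2<2\bar\omega$.
\end{proof}

From now on $\lambda=0$ in regime (I). In regime (II) we fix $\lambda\in[0,\bar\omega)$ with $\lambda>e^{-\epsilon/2}\Lambda(\kappa)-1$. By \eqref{lap} and Lemma \ref{mom},
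\begin{equation}\label{Xmom}
\EE e^{m\theta\cdot X'_r}\lesssim e^{\lambda r}\qquad\text{for }0\le m\le e^{-3\epsilon/4}\text{ and }\theta\text{ near }\kappa ,
\end{equation}
where in regime (I) we allow $r=\infty$. With $m_\infty=e^{-J_\infty(0)}$ we define
\[
H(r)=\tE\big[L_\infty e^{m_\infty C\kappa\cdot X'_r};\ m_\infty C<e^{-\epsilon}\big],\qquad H^\circ(x)=\tE\big[L_\infty e^{m_\infty\kappa\cdot x}\big].
\]

\begin{proposition}\label{kern}
There is $\gamma>0$ such that for $s\in[T/2,2T]$,
\begin{equation}\label{kb}
e^{-\lambda r}k(s,r)+k^\circ(s)\lesssim T^{-\frac d2}e^{\omega s-G(T)}e^{-\gamma(s-T)^2/T}.
\end{equation}
Suppose that $(s-T)/\sqrt T\to\xi\in\RR$. Then
\begin{equation}\label{kl}
T^{\frac d2}e^{G(T)-\omega s}k(s,r)\to\gau_\Gamma(\xi v)\times
\begin{cases}H(\infty)&\text{in {\rm(I)}, if }r\to\infty,\\ H(r)&\text{in {\rm(II)}, if $r$ is fixed.}\end{cases}
\end{equation}
For fixed $x$ the same holds for $k^\circ(s)$ with $H^\circ(x)$. The numbers $H^\circ(x)$ and, in regime {\rm(I)}, $H(\infty)$ are positive and finite.
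\end{proposition}
\begin{proof}
On $\{J(0)\le\epsilon\}$ let $f$ be the conditional density of $Z_s$ tilted by $\theta(s)$. Since $e^{-J(w)}\theta(s)=e^{-\Delta(w)}\theta(w)$,
\[
g_s(z)=\exp\Big\{-\theta(s)\cdot z+\int_0^s\Lambda\big(e^{-\Delta(w)}\theta(w)\big)\dd w\Big\}f(z).
\]
On the same event, the density of the original law of the resets with respect to the tilted one is $\exp\{\sum_ib(w_i)\eta_i-\int_0^s\phi(b(w))\dd w\}$. Moreover,
\[
\sum_ib(w_i)\eta_i=\int_0^sb\phi'(b)\dd w+b_0\Delta(0)+\int_0^sb'\Delta\dd w .
\]
Inserting \eqref{ode} and \eqref{dW}, we obtain the exact identity
\begin{equation}\label{exact}
k(s,r)=e^{\omega s-G(s)}\,\tE\big[Le^{\theta(s)\cdot V}f(y-V);\ M_sC<e^{-\epsilon}\big],\qquad V=M_sCX'_r .
\end{equation}
The same identity holds for $k^\circ(s)$, with $V=M_sx$ and no restriction on $C$. This $V$ is bounded, so we only discuss $k$.

We apply Lemma \ref{llt} to $f$. Its mean is $\mu=\int_0^se^{-J(w)}\nabla\Lambda(e^{-J(w)}\theta(s))\dd w$. Replacing $J$ by $\tE J$ turns this into $z(s)$, hence
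\begin{equation}\label{mean}
|\mu-z(s)|\lesssim\int_0^s|\Delta|\dd w\le\sqrt{sQ}.
\end{equation}
Therefore, by \eqref{llt2}, for small $\zeta$ and some constant $c_3$,
\[
e^{\theta(s)\cdot V}f(y-V)\lesssim s^{-\frac d2}e^Qe^{(\theta(s)+\zeta)\cdot V}\exp\{-\zeta\cdot(y-z(s))+c_3s|\zeta|^2\}.
\]
Take $\zeta=\gamma_1v(T-s)/T$ with a small $\gamma_1>0$. We integrate out $X'_r$ by \eqref{Xmom}, and then use \eqref{UI} and Lemma \ref{traj}. This proves \eqref{kb}.

Suppose that $(s-T)/\sqrt T\to\xi$. The vectors $V$ are tight. By \eqref{mean} and Lemmas \ref{traj} and \ref{conv}, on $\{J(0)\le\epsilon\}$ we have $(y-V-\mu)/\sqrt T\to-\xi v$ in probability, and the covariance of $f$ divided by $T$ tends to $\Gamma$. So \eqref{llt1} gives $T^{d/2}f(y-V)\to\gau_\Gamma(\xi v)$, boundedly and in probability. The other factors in \eqref{exact} converge in probability, by Lemma \ref{conv} and the choice of $\epsilon$. By \eqref{UI} and \eqref{Xmom}, their product has a bounded moment of order $e^{\epsilon/4}>1$. As $G(s)-G(T)\to0$, we obtain \eqref{kl} with finite limits.

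For positivity it suffices that $J_\infty(0)<\epsilon<J_\infty(0)+\eta$ with positive probability. By the choice of $\epsilon$ there are $n\ge0$ and $\gamma_1>0$ such that independent copies of $\eta$ satisfy, with positive probability,
\[
\eta_1+\dots+\eta_n<\epsilon-\gamma_1,\qquad \eta_1+\dots+\eta_n+\eta>\epsilon .
\]
Choose $w>0$ with $\tE J_\infty(w)<\gamma_1$. Then $J_\infty(w)<\gamma_1$ with positive probability. Independently, with positive probability $[0,w)$ carries exactly $n$ points, with marks as above.
\end{proof}

\subsection{The front}

\begin{proof}[Proof of Theorem \ref{B}]
We work in regime (I). Passing to a subsequence, we may assume that $(t-T)/\sqrt T\to\xi_0\in[-\infty,\infty]$. Substitute $s=T+\xi\sqrt T$ in \eqref{dec}, and note that $t-s\to\infty$ for $\xi<\xi_0$. By Lemma \ref{rest}, Proposition \ref{kern} and dominated convergence,
\begin{equation}\label{front}
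T^{\frac{d-1}2}e^{S(y)}p(t;x,y)\to H(\infty)\int_{-\infty}^{\xi_0}\gau_\Gamma(\xi v)\dd\xi
=\frac{H(\infty)\,\Phi\big(\xi_0\sqrt{v\cdot\Gamma^{-1}v}\big)}{(2\pi)^{\frac{d-1}2}\sqrt{(v\cdot\Gamma^{-1}v)\det\Gamma}} .
\end{equation}
The constant $H(\infty)$ depends neither on $x$ nor on the sequence, and $T=T(y)+O(1)\sim|y|/|v|$. The case $t=\infty$ gives \eqref{B1}, and division gives \eqref{B2}.

We turn to the delay. Suppose that $y'=s\nabla\Lambda(\kappa')$ with $s>0$, $\kappa'\in\calD$ and $\Lambda(\kappa')=1$. By convexity $h_q(y')\le\kappa'\cdot y'+s(q-1)$. Testing with multiples of $\kappa'$ gives equality up to $O((q-1)^2)$. Hence $T_\pm(y')=s$. Put $v_*=\nabla\Lambda(\kappa_*)$ and $\Gamma_*=\nabla^2\Lambda(\kappa_*)$. By the inverse function theorem for $(s,\kappa')\mapsto s\nabla\Lambda(\kappa')$, the homogeneous function $T_+$ is smooth near $v$, and
\[
T_+(v_*)=1,\qquad\nabla T_+(v_*)=\frac{\Gamma_*^{-1}v_*}{v_*\cdot\Gamma_*^{-1}v_*}.
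\]
Let $\mathcal I=\int_0^T\delta(w)\dd w=o(T)$ and $\mathcal I_1=\mathcal I-T\delta(T)\in[0,\mathcal I]$. Since $\int_0^T\delta^2=O(1)+o(\mathcal I)$, Taylor's formula in the definition of $z(T)$ yields
\[
y=(T-\mathcal I_1)v_*-\mathcal I\,\Gamma_*\kappa_*+O(1)+o(\mathcal I).
\]
Consequently,
\[
T-T_+(y)=\mathcal I_1+\frac{a(\kappa_*)}{v_*\cdot\Gamma_*^{-1}v_*}\,\mathcal I+O(1)+o(\mathcal I).
\]
As $b'\approx1$, we have
\[
\mathcal I\approx\int_{b_0}^{b(T)}\EE C^b\dd b=\EE\frac{1-e^{-b(T)\eta}}{\eta}+O(1).
\]
Now $b(T)\approx|y|$ and $|\eta^{-1}-(1-C)^{-1}|\le1$. So $\mathcal I$ is bounded if $\EE(1-C)^{-1}<\infty$, and otherwise \eqref{B3} holds.

Finally, let $C\equiv c$. Then $L_\infty$ vanishes unless $J_\infty(0)=0$, and so
\begin{equation}\label{const}
H^\circ(x)=H^\circ(0)e^{\kappa\cdot x},\qquad H(r)=H^\circ(0)\,\EE e^{c\kappa\cdot X'_r}.
\end{equation}
For $x=0$ we have $k^\circ(s)=e^{-s}p_0(s;0,y)$. At $s=T_+(y)=T+O(1)$, Lemma \ref{llt} shows that this is asymptotic to $\gau_\Gamma(0)T^{-d/2}e^{-h_1(y)}$. Comparison with Proposition \ref{kern} gives $H^\circ(0)e^{-S(y)}\sim e^{-h_1(y)}$. By the series for $Z_\infty$ and uniform integrability,
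\[
\EE e^{c\kappa\cdot Z_\infty}=\prod_{k\ge1}\big(1-\Lambda(c^k\kappa)\big)^{-1}.
\]
Now \eqref{B4} follows from \eqref{front}.
\end{proof}

\subsection{Ahead of the front}

\begin{proof}[Proof of Theorem \ref{C}]
In regime (II) we substitute $s=t-r$ in \eqref{dec}. Recall that $t=T+O(1)$. By \eqref{kb}, $t^{d/2}e^{S(t,y)}k(t-r,r)\lesssim e^{-(\omega-\lambda)r}$, and $\omega\to\bar\omega>\lambda$. So Lemma \ref{rest}, \eqref{kl} and dominated convergence prove the first claim with
\[
A_2(x,\kappa)=\gau_\Gamma(0)\Big(H^\circ(x)+\int_0^\infty e^{-\bar\omega r}H(r)\dd r\Big).
\]
If $C\equiv c$, then \eqref{const} holds in this regime too. Hence the quotient in \eqref{C2} tends to
\[
e^{\kappa\cdot x}+\int_0^\infty e^{-\bar\omega r}\,\EE e^{c\kappa\cdot X'_r}\dd r .
\]
For $n\ge1$, the event that $M'$ has exactly $n-1$ epochs in $[0,r]$ contributes the $n$th term of the series.
\end{proof}

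\subsection{Tempered processes with resetting}

\begin{proof}[Proof of Theorem \ref{D}]
If $q>1$, then by lower semicontinuity $\Lambda$ exceeds $1$ somewhere in the open ball $\{|\theta|<\ell\}\subset\calD$. So it takes the value $1$ there.

Let $q<1$. Then $\int e^{\theta\cdot z}\nu_0(z)\dd z<\infty$ for $|\theta|=\ell$. Taking $\theta=\ell y/|y|$, we get
\[
\nu_0*\nu_0(y)\le2\int_{|y-z|\ge|y|/2}\nu_0(y-z)\nu_0(z)\dd z\lesssim\nu_0(y)\int e^{\theta\cdot z}\nu_0(z)\dd z\lesssim\nu_0(y).
\]
Moreover, $m^{-d}\nu_0(z/m)\lesssim m^\alpha\nu_0(z)$ for $|z|>1$ and $m\in(0,1]$. For $\ell=0$ this holds because (H2) forces $\alpha<\beta-d$. We claim that for large $t_0$, all $t\ge t_0$ and all multi-indices with $|\mathbf a|\le2$,
\begin{equation}\label{temp}
|\partial^{\mathbf a}g_t(y)|\lesssim\mathcal E_t\,\nu_0(y),\qquad\text{where }\mathcal E_t=M_{t_0}^{-d-2}\,t^{2\beta+d+1}e^{qI_t}.
\end{equation}

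Condition on $M$ and tilt by $\theta=\ell y/|y|$. The jumps of $Z$ of norm larger than $1$ form a compound Poisson variable. Its intensity $\pi$ has mass $\|\pi\|\lesssim t$ and density $\lesssim t(1+|z|)^{-\beta}$. If $j$ vectors sum to $z$, one of them has norm at least $|z|/j$. Hence
\[
\pi^{*j}(z)\lesssim j^{\beta+1}t\|\pi\|^{j-1}(1+|z|)^{-\beta}.
\]
So, apart from its atom at the origin, this variable has density $\lesssim t^{\beta+1}(1+|z|)^{-\beta}$.

The rest of $Z_t$ has bounded jumps. Tilting it further by a vector of norm $1/t$ changes the normalization by a bounded factor. By \eqref{four}, its tilted density and the derivatives up to order two are therefore $\lesssim M_{t_0}^{-d-2}e^{-|z|/t}$. Convolving the two parts and removing the tilt by \eqref{lap} proves \eqref{temp}.

Between the epochs, $\partial_tg_t(y)$ is the generator of $\mathbf Y$ applied at the origin to $z\mapsto g_t(y-M_tz)$. By \eqref{temp}, the local part and the jumps with $|z|\le1$ contribute $\lesssim M_t\mathcal E_t\nu_0(y)$. The other jumps contribute at most a constant multiple of
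\[
\mathcal E_t\nu_0(y)\int_{|z|>1}(1\wedge M_t|z|)\,\nu(\mathrm dz)+M_t^\alpha\mathcal E_t\,\nu_0*\nu_0(y).
\]
Thus
\[
|\partial_tg_t(y)|+|g_t(y-M_tx)-g_t(y)|\lesssim M_t^\alpha\mathcal E_t\,\nu_0(y).
\]
By \eqref{Dmom}, $\EE[M_t^\alpha\mathcal E_t]\lesssim e^{-2\gamma t}$ for some $\gamma>0$. By \eqref{up2} with $\theta=0$, we have $p(t;0,y)\to\rho(y)$. Integration over $[t,\infty)$ gives
\[
|p(t;x,y)-\rho(y)|\lesssim e^{-2\gamma t}\nu_0(y),\qquad|y|\ge R+2 .
\]
Together with \eqref{temp} at $t=t_0$, this also shows that $\rho\lesssim\nu_0$ at infinity.

With positive probability $[0,1]$ contains no epoch and exactly one jump of $\mathbf Y$ of norm larger than $1$. On this event $Z_\infty$ is the sum of that jump and an independent vector. Hence $\rho\gtrsim\nu_0$ at infinity, and the theorem follows.
\end{proof}

\appendix

\section{Tilted L\'evy processes}\label{appA}

Tilting by $\theta$ preserves the Gaussian matrix $\mathsf A$ and replaces $\nu$ by $e^{\theta\cdot z}\nu(\mathrm dz)$, see \cite[Section 33]{Sato}. Let $m:[0,s]\to[0,1]$ be a deterministic step function, and let $\widehat f$ be the Fourier transform of the law of $\int_0^sm\dd Y$ tilted by $\theta$.

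\begin{lemma}
For each $R>0$ there is $c_1>0$ such that for $|\theta|\le R$ with $\Lambda(\theta)<\infty$,
\begin{equation}\label{four}
|\widehat f(\zeta)|\le\exp\Big\{-c_1\int_0^s\log\big(1+m(r)^2|\zeta|^2\big)\dd r\Big\}.
\end{equation}
The bound remains true, whenever the tilt is defined, if the part of $\nu$ outside the unit ball is restricted in a time-dependent way.
\end{lemma}
\begin{proof}
Let $\psi(\zeta)=\frac12\zeta\cdot\mathsf A\zeta+\int_{|z|\le1}(1-\cos\zeta\cdot z)\,\nu(\mathrm dz)$. Then $-\log|\widehat f(\zeta)|\ge e^{-R}\int_0^s\psi(m(r)\zeta)\dd r$. Since $\Re\Psi-\psi$ is bounded, (H1) gives $\psi(\zeta)\gtrsim\log(1+|\zeta|^2)$ for large $\zeta$. The inequality $\psi(n\zeta)\le n^2\psi(\zeta)$ extends this to all $\zeta$.
\end{proof}

For $\theta\in\calD$ and $m$ with values in $[1/2,1]$, the tilted law has mean and covariance
\[
\mu=\int_0^sm\nabla\Lambda(m\theta)\dd r,\qquad\Sigma=\int_0^sm^2\nabla^2\Lambda(m\theta)\dd r .
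\]

\begin{lemma}\label{llt}
Let $\Theta\subset\calD$ be compact. There are $s_0,c_2>0$ such that for $s\ge s_0$, $\theta\in\Theta$ and $m$ with values in $[1/2,1]$, the tilted law has a continuous density $f$. Uniformly in $\theta$, $m$ and $z$,
\begin{align}
f(z)&=\gau_\Sigma(z-\mu)+o(s^{-\frac d2})&&\text{as }s\to\infty,\label{llt1}\\
f(z)&\le c_2s^{-\frac d2}\exp\{-\zeta\cdot(z-\mu)+c_2s|\zeta|^2\}&&\text{for }|\zeta|\le1/c_2 .\label{llt2}
\end{align}
\end{lemma}
\begin{proof}
By (H1), $\nabla^2\Lambda$ is positive definite on $\calD$, so $\Sigma/s$ stays in a compact set of positive definite matrices. Center the law and scale it by $s^{-1/2}$. The third derivatives of its exponent are $O(s^{-1/2})$. Hence its Fourier transform differs from the Gaussian one by $o(1)$ on compact sets. By \eqref{four} it is dominated by
\[
\big(1+|\zeta|^2/(4s)\big)^{-c_1s}\le\big(1+|\zeta|^2/(4s_0)\big)^{-c_1s_0},
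\]
which is integrable for large $s_0$. Fourier inversion gives \eqref{llt1} and $f\lesssim s^{-d/2}$. The last bound, applied with $\theta+\zeta$ in place of $\theta$, reads
\[
f(z)\lesssim s^{-\frac d2}\exp\Big\{-\zeta\cdot z+\int_0^s\big(\Lambda(m\theta+m\zeta)-\Lambda(m\theta)\big)\dd r\Big\}.
\]
Taylor's formula now gives \eqref{llt2}.
\end{proof}

\section{Further comments}\label{appB}

\subsection{Brownian motion}
Let $\Lambda(\theta)=|\theta|^2$. Then $T_\pm(y)=|y|/2$ and $\sigma=1/2$. Theorem \ref{A} gives equivalence with $\rho$ for all large $|y|\le(2-\delta)t$, which is the region anticipated in \cite{GPST}. If $\PP(C>1-\epsilon)=o(\sqrt\epsilon)$, the profile is $\Phi((2t-|y|)/\sqrt{|y|})$. If $\PP(C>1-\epsilon)\approx\epsilon^\beta$ with $0<\beta<1/2$, the delay is of order $|y|^{1-\beta}$, and $p/\rho\to0$ on the sphere $|y|=2t$.

\subsection{Relativistic stable processes}
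Let $\Psi(\zeta)=(\ell^2+|\zeta|^2)^{\varsigma}-\ell^{2\varsigma}$ with $\varsigma\in(0,1)$. The L\'evy density is comparable at infinity to $\nu_0$ with $\beta=(d+1)/2+\varsigma$, and $q=\ell^{2\varsigma}$. If $q<1$ and $\EE C^{-d-2}<\infty$, there is no front by Theorem \ref{D}. If $q>1$, then Theorem \ref{B} applies in all directions and to every law of $C$. The front moves with speed
\[
2\varsigma\,(q-1)^{1-1/\varsigma}\sqrt{\ell^2-(q-1)^{1/\varsigma}} .
\]
For total resetting and $q>1$, the results of \cite{BGS} cover the times $t=O(|y|^{\varsigma})$, long before the front arrives.

\end{document}
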